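# Polynomial bounds in the Barát–Thomassen theorem and a proof of the Klimošová–Thomassé conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a tree with $m$ edges and $\ell$ leaves, and let $G$ be a graph whose number of edges is divisible by $m$. We prove that $G$ decomposes into copies of $T$ if it is $O(m^2/\ell)$-edge-connected. The best previous general bound was exponential in $m$. Ours is at most quadratic, and it is optimal up to a constant factor for almost all trees. We also prove that edge-connectivity $O(\ell)$ suffices when the minimum degree is at least a polynomial in $m$. These results settle conjectures of Hasanvand and of Klimošová and Thomassé.

## 1. Introduction

Throughout, $T$ is a tree with $m\ge2$ edges and $\ell$ leaves. A *$T$-decomposition* of a graph is a partition of its edges into copies of $T$. Let $c_T$ be the least integer such that every $c_T$-edge-connected simple graph of size divisible by $m$ has a $T$-decomposition. In their paper on star decompositions of random regular graphs, Delcourt and Postle [6] name the determination of this edge-connectivity as an open problem.

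**Previous results.** Barát and Thomassen [3] conjectured that $c_T$ exists. Thomassen [17] proved this for stars, for which a linear bound follows from [13]. Bensmail, Harutyunyan, Le, Merker and Thomassé [4], building on Merker [15], proved the full conjecture with a factorial-type bound.

Hasanvand [8] showed that edge-connectivity $O(m)$ and minimum degree $2^{O(m)}$ suffice. This gives $c_T\le 2^{O(m)}$, which to my knowledge is the best general bound. He conjectured a polynomial bound, as a step towards the linear bound conjectured in [2].

**Theorem 1.** *Every simple graph with edge-connectivity at least $10^7m^2/\ell$ and size divisible by $m$ has a $T$-decomposition.*

Every tree has $c_T\ge m-1$: consider $K_m$ for odd $m$, and $K_m$ minus a perfect matching for even $m\ge4$. So $c_T=\Theta(m)$ whenever a positive proportion of the vertices of $T$ are leaves. This includes almost all labelled trees, all trees without vertices of degree two, and all trees of bounded diameter.

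A second question is how much connectivity is needed when the minimum degree is large. For paths, a constant suffices [5], and the optimal constant is $3$ [12]. In general, no function of the maximum degree of $T$ suffices [11]. Klimošová and Thomassé [12] conjectured that a function of $\ell$ does. We prove this with a linear function. A path in $T$ is *bare* if its internal vertices have degree two in $T$.

**Theorem 2.** *Every $10^9\ell$-edge-connected simple graph with minimum degree at least $10^5m^5$ and size divisible by $m$ has a $T$-decomposition. If $T$ has a bare path of length $L\ge4$, then edge-connectivity $52m/L$ suffices in place of $10^9\ell$.*

Linear dependence on $\ell$ is necessary (Section 6.4). I have not optimized the constants. The bound $c_T=O(m)$ remains open for general trees with $o(m)$ leaves.

**Method.** For Theorem 1 we first pack copies of $T$ with the leaves omitted, in such a way that *every* oriented graph with the correct out-degrees can supply the missing leaves (Sections 4 and 5). We then delete complete copies of $T$ from the rest of the graph until it has such an orientation (Section 3). Finishing with the leaves by orienting the leftover edges is an idea from dense packing problems; see [1]. Here it must work in host graphs with no expansion and no upper bound on the degrees.

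## 2. Tools

Graphs are simple. Multigraphs may have parallel edges and loops. For a function $p$ on vertices, $p(U)=\sum_{v\in U}p(v)$. All flows and numerical functions are rational.

A *homomorphic copy* of a tree in a multigraph is an incidence-preserving map that is injective on edges. If every vertex meets at least $m$ edges, then a greedy choice gives a homomorphic copy of any rooted tree with at most $m$ edges, with any prescribed root. In a graph it gives a genuine copy.

A *flow* $\phi$ sends an amount $\phi(u,v)=-\phi(v,u)$ along each non-loop edge $uv$, with parallel edges treated separately. We write $\partial\phi(v)$ for the net inflow at $v$, and $\|\phi\|$ for the largest absolute value on an edge.

**Lemma 3.**

(a) *If $p(V)=0$ and $|p(U)|\le c\,e(U,V\setminus U)$ for all $U$, then $p=\partial\phi$ for a flow with $\|\phi\|\le c$. If $p$ and $c$ are integral, $\phi$ can be chosen integral.*

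(b) *A loopless multigraph with $n\ge1$ vertices and at least $kn$ edges has a $k$-edge-connected subgraph with at least two vertices.*

(c) *A $2kq$-edge-connected multigraph has $k$ edge-disjoint spanning trees whose union $F$ satisfies $d_F(v)\le d(v)/q+2k$ for all $v$.*

*Proof.* Part (a) is the max-flow min-cut theorem. If (b) failed, we could remove all edges by deleting at most $n-1$ cuts of size less than $k$.

For (c), the Nash-Williams–Tutte theorem gives $k$ groups of $q$ spanning trees, all edge-disjoint. Singh and Lau [16] proved that if a convex combination of spanning trees has degree at most $B_v\in\mathbb Z$ at each $v$, then some spanning tree has degree at most $B_v+1$ at each $v$. Apply this to the average of each group, within the union of that group. ∎

We use Hasanvand's form [9] of the orientation theorem of [13, 17]:

> Let $J$ be a $(3M-3)$-edge-connected loopless multigraph, and let $r:V\to\mathbb Z$ satisfy $r(V)\equiv e(J)\pmod M$. Then $J$ has an orientation with $d^+(v)\equiv r(v)\pmod M$ and $|d^+(v)-d(v)/2|<M$ for all $v$.

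**Lemma 4 (rounding).** *In a $k$-edge-connected multigraph, let $p:V\to\mathbb Q$ satisfy $p(V)\in\mathbb Z$. There is a flow with $\|\phi\|\le 3/(2k)$ and $p(v)+\partial\phi(v)\in\{\lfloor p(v)\rfloor,\lceil p(v)\rceil\}$ for all $v$.*

*Proof.* Choose a positive multiple $M$ of $2k$ with $Mp$ integral. Delete loops and replace each edge by $3M/k$ parallel edges. The result is $3M$-edge-connected and has even degrees. Orient it by the theorem above with $r=d/2+Mp$.

For an original edge $uv$, let $2M\phi(u,v)$ be the number of its copies directed to $v$ minus the number directed to $u$. Then $\|\phi\|\le3/(2k)$ and $\partial\phi=-(d^+-d/2)/M$. Hence $|\partial\phi|<1$ and $p+\partial\phi$ is integral. ∎

## 3. Turning surplus edges into trees

**Lemma 5.** *Let $J$ be a multigraph with at least two vertices, containing a union $F$ of $23m$ edge-disjoint spanning trees. Put $h(v)=\lfloor d_F(v)/2\rfloor$, and suppose $e(J)\equiv h(V)\pmod m$. Then we can delete edge-disjoint homomorphic copies of $T$ so that the remaining edges have an orientation with out-degrees $h(v)$. If $J$ is simple, the copies can be chosen genuine.*

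*Proof.* Below, "copy" means genuine copy if $J$ is simple, and homomorphic copy otherwise.

Delete copies from $J-E(F)$ for as long as possible. Every nonempty subgraph of what is left of $J-E(F)$ has a vertex meeting fewer than $m$ edges. So these edges have an orientation with out-degrees $o(v)<m$. Put
$$b=d_F-2(h-o).$$
Then $0\le b\le 2m$, and $2m$ divides $b(V)$.

It suffices to find a family $\mathcal P$ of edge-disjoint copies in $F$, and a flow of norm at most $1$ on $F-E(\mathcal P)$, for which the *stock*
$$s=b-d_{\mathcal P}+\partial\phi$$
vanishes. Indeed, assign the fraction $(1+\phi(u,v))/2$ of each remaining edge $uv$ of $F$ to $v$. Then $v$ receives exactly $h(v)-o(v)$. By integrality of flows, whole edges can be assigned with the same totals. Direct each edge away from the vertex it is assigned to.

Lemma 3(a) gives the following observation.

> (R) Let $H$ be $3m$-edge-connected. Let $p$ be an integer function on $V(H)$ with total zero, whose positive values sum to at most $2m$. After deleting any $m$ or fewer edges of $H$, there is an integer flow of norm at most $1$ with $\partial\phi=p$.

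Split $F$ into a union $F_1$ of $20m$ spanning trees and a union $F_2$ of $3m$ spanning trees. A *state* consists of a family $\mathcal P$ of edge-disjoint copies in $F_1$, an integer flow $\phi$ of norm at most $1$ on $F'=F_1-E(\mathcal P)$, a set $X\subseteq V$, and subgraphs $H_1,\dots,H_r$ of $F'-X$, such that:

1. the $H_i$ are vertex-disjoint, are $3m$-edge-connected with at least two vertices, and carry no flow;
2. $s\ge0$, $s(V(H_i))<2m$ for all $i$, and $s=0$ outside $X\cup\bigcup_iV(H_i)$;
3. every edge of $F'$ between $X$ and $V\setminus X$ carries one unit out of $X$.

There is a state with $X=V$, no copies and no flow. Choose a state with $|X|$ minimum, then $|\mathcal P|$ maximum, and then with the fewest edges carrying flow. We show that $X=\emptyset$. Suppose not.

**Step 1: $F'[X]$ has a $3m$-edge-connected subgraph $H$ carrying no flow.**

Form a digraph on $X$. An edge without flow gives arcs of length $1$ in both directions. An edge with flow from $u$ to $v$ gives an arc from $v$ to $u$ of length $-1$. Pushing one unit around a negative cycle would reduce the number of edges carrying flow, so there is no such cycle.

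Shortest-path distances therefore give $\pi:X\to\mathbb Z$ that strictly increases along the flow and changes by at most $1$ across edges without flow. Normalize $\min\pi=0$, and put $U_j=\{v\in X:\pi(v)\le j\}$.

No flow enters $U_j$. Let $f_j$ be the number of edges carrying flow out of $U_j$. Since $s(U_j)\ge0$,
$$f_j+d_{\mathcal P}(U_j)\le 2m|U_j|.$$
Take the least $i\ge0$ with $|U_{i+1}|\le2|U_i|$. Then $\sum_{j\le i}|U_j|\le2|U_i|$. Every edge that meets $U_i$ and carries flow leaves some $U_j$ with $j\le i$. Hence at most $4m|U_i|$ edges meeting $U_i$ carry flow or belong to $\mathcal P$.

At least $10m|U_i|$ edges of $F_1$ meet $U_i$. So at least $6m|U_i|\ge3m|U_{i+1}|$ of them are edges of $F'$ without flow. These lie inside $U_{i+1}$, and Lemma 3(b) gives $H$.

**Step 2: move stock into $H$.**

Call a path in $F'$ *open* if the flow on each edge, in the direction of travel, is less than $1$. Open paths cannot leave $X$. While there is an open path from a vertex of $X\setminus V(H)$ with positive stock to $V(H)$, push one unit along a shortest such path. No edge of $H$ is used.

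Suppose that at the end $s(V(H))\ge2m$. Choose an integer function $0\le s'\le s$ on $V(H)$ with total $2m$, and a copy $S$ in $H$. By (R), there is a flow on $H-E(S)$ with net inflow $d_S-s'$. Add this flow to $\phi$ and add $S$ to $\mathcal P$. The stock becomes $s-s'$, contradicting the maximality of $|\mathcal P|$.

Otherwise, add $H$ to the list of the $H_i$. Replace $X$ by the set of vertices reachable by open paths from vertices of $X\setminus V(H)$ with positive stock. This set is contained in $X\setminus V(H)$, and we obtain a state contradicting the minimality of $|X|$.

**Step 3: clear the remaining stock.**

We now have $X=\emptyset$. Define $p$ to be $s(V(H_i))/(2m)\in[0,1)$ at one vertex of each $H_i$, and zero elsewhere. Its total is an integer. Apply Lemma 4 in $F_2$, multiply the resulting flow by $2m$, and add it to $\phi$. The norm remains at most $1$.

The stock is still zero outside the $H_i$. On each $H_i$ it has total $0$ or $2m$, and its positive values sum to at most $2m$. If the total is $2m$, add a copy in $H_i$ to $\mathcal P$. In either case (R) cancels the stock on $H_i$. ∎

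## 4. Moving tokens while keeping them spread out

We shall grow many trees simultaneously, and every vertex must be visited often at each of up to $m$ steps. The next lemma prevents the errors caused by self-avoidance from accumulating.

In this section $R$ is a bipartite graph with degrees $d(v)$ and minimum degree $\delta\ge2\cdot10^6m$. Put $\rho=1/(10^4m)$, so that $\rho\delta\ge200$. An edge set is *sparse* if it has at most $d(v)/100$ edges at each $v$. For a function $y$ on edges, write $y(v)=\sum_{e\ni v}y(e)$.

Let $A,B$ be the sides of $R$, in either order. A function $n:A\to\mathbb Z$ is *$\tau$-balanced* if there is $y:E(R)\to[-1,2]$ such that $\{e:y(e)<1/2\}$ is sparse and
$$|n(a)-\rho y(a)|\le\tau\quad(a\in A),\qquad |\rho d(b)-\rho y(b)|\le\tau\quad(b\in B).$$
For example, $n(a)=\lceil\rho d(a)\rceil$ is $1$-balanced, with $y\equiv1$. If $\tau\le2$, the definition implies
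$$\rho d(a)/3\le n(a)\le3\rho d(a).\tag{1}$$

**Lemma 6.** *Suppose $n(a)$ tokens lie at each $a\in A$, where $n$ is $\tau$-balanced and $\tau\le2$. Each token $S$ has a set $Z(S)$ of at most $m+1$ vertices. Let $N$ be a sparse edge set containing every edge $ab$ for which more than half of the tokens $S$ at $a$ have $b\in Z(S)$.*

*Then the tokens can be moved along distinct edges outside $N$, each token $S$ to a vertex outside $Z(S)$, so that their new distribution on $B$ is $(\tau+1/m)$-balanced.*

*Proof.* **A fractional move.** Let $y$ witness that $n$ is balanced. Let $J$ be the spanning subgraph formed by the edges outside $N$ with $y\ge1/2$.

Define $z=1-y$ on $N$, and $z=2$ on the other edges outside $J$. On the edges of $J$ at $a\in A$, let $z$ be a constant $c_a$, chosen so that
$$f=\rho(y+z-1)$$
satisfies $f(a)=n(a)$. Then
$$|\rho z(a)-\rho d(a)|\le\tau\quad(a\in A),\qquad |f(b)-\rho z(b)|\le\tau\quad(b\in B).\tag{2}$$
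At most $d(a)/50$ edges at $a$ lie outside $J$, and $|z-1|\le2$ on them. Also $\tau/\rho\le d(a)/100$. Thus $|c_a-1|\le0.06$.

**Making most arrivals integral.** Put $k=\lfloor\delta/5\rfloor$, so that $\delta(J)\ge4k$ and $k\rho\ge39$. Partition the vertex set $V$ into as few parts as possible, each a singleton or inducing a $k$-edge-connected subgraph of $J$. Let $W$ contain one vertex of each part, chosen in $B$ when the part is not a singleton. We claim that
$$k|W\cap U|\le2\bigl(|U|+e_J(U,V\setminus U)\bigr)\quad\text{for all }U\subseteq V.\tag{3}$$

Suppose $U$ contains $s$ singleton parts and meets $t$ other parts. Let $e'$ count the edges of the cut that lie inside parts, and $e''$ its other edges. A non-singleton part has more than $k$ vertices, and contains at least $k$ cut edges if $U$ splits it. So $kt\le|U|+e'$.

At most $k(s+t)$ edges run between these $s+t$ parts, since otherwise Lemma 3(b) would let us merge some of them. Summing the degrees of the singletons gives $4ks\le2k(s+t)+e''$. The two inequalities give (3).

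Apply Lemma 4 in each non-singleton part, with $p=0$ on $A$ and $p(b)=f(b)$ on $B\setminus W$. Choose the value at the vertex of $W$ to make the total zero. Let $g(ab)$ be the resulting flow from $a$ to $b$. Then $g$ is supported on $J$ and
$$|g(e)|\le\tfrac{3}{2k}\le0.04\rho,\qquad g(a)=0\ \ (a\in A),\qquad (f+g)(b)\in\mathbb Z\ \ (b\in B\setminus W).$$
Moreover, $0\le f+g\le3\rho$ on all edges, and $f+g=0$ on $N$.

**An integral move.** Call a token $S$ at $a$ compatible with $ab$ if $b\notin Z(S)$. The tokens at $a$ can be assigned fractionally to compatible edges so that each edge $e$ receives $(f+g)(e)$. To check Hall's condition, note that a single token is compatible with edges of total weight at least $n(a)-3\rho(m+1)\ge n(a)/2$. Any set of more than half of the tokens is collectively compatible with every edge at $a$ outside $N$.

By integrality of flows, the tokens can be assigned to distinct compatible edges outside $N$ so that the number $n'(b)$ arriving at $b$ is $(f+g)(b)$ rounded up or down.

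**The new witness.** Put $\xi(b)=n'(b)-(f+g)(b)$ on $B$, and $\xi=0$ on $A$. Then $|\xi|\le1$, and $\xi$ vanishes outside $W$. Add to $J$ a vertex adjacent to all others, and give it the value $-\xi(V)$. By (3) and Lemma 3(a), $\xi$ is the net inflow of a flow of norm at most $2/k$.

Restrict this flow to $J$, and let $g'(ab)$ be its value from $a$ to $b$. Then $|g'(e)|\le0.06\rho$ for every edge, and $|g'(v)-\xi(v)|\le2/k\le1/m$ for every vertex.

Let $z'=z+(g+g')/\rho$. It lies in $[0.84,1.16]$ on $J$ and equals $z$ elsewhere. So $z'\in[-1,2]$, and $z'<1/2$ only on $N$. By (2), $z'$ witnesses that $n'$ is $(\tau+1/m)$-balanced. ∎

## 5. The absorber and the proof of Theorem 1

Put $\kappa=m/\ell\ge1$. A *trunk* is an embedding of the tree obtained from $T$ by deleting its leaves. Each leaf of $T$ gives the trunk a *slot*, located at the image of that leaf's neighbour.

**Lemma 7 (absorber).** *Let $R$ be a bipartite graph with minimum degree at least $2\cdot10^6\kappa m$. It contains a family of edge-disjoint trunks with the following properties, where $\sigma(v)$ is the number of slots at $v$.*

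(i) *The trunks use at most $d(v)/100$ edges at $v$, and $d(v)/(10^4\kappa)\le\sigma(v)\le d(v)/100$.*

(ii) *Given any sets $N_v\subseteq V\setminus\{v\}$ with $|N_v|=\sigma(v)$, the slots at each $v$ can be filled bijectively with the members of $N_v$ so that the slots of each trunk receive distinct vertices outside that trunk.*

*Proof.* **An order on $T$.** Take a closed walk traversing each edge of $T$ twice. It has $2m$ positions, and each leaf occurs once. Give each position weight $1-\ell/(2m)$ if it is a leaf, and $-\ell/(2m)$ otherwise. The total is zero, so we can start the walk so that all partial sums are nonnegative. It then starts at a leaf.

List the vertices by first appearance and exchange the first two. We obtain an order $t_0,\dots,t_m$ in which $t_0$ is not a leaf, $t_1$ is a leaf, and every initial segment is connected. If $i\ge1$ and $t_0,\dots,t_i$ include $q$ leaves, then
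$$i+1\le2\kappa q.\tag{4}$$

**Teams and reservations.** We grow the trunks in this order, in eight *teams*, four for each side of $R$. A team starts $\lceil\rho d(v)\rceil$ trunks at each vertex $v$ of its side, mapping $t_0$ to $v$.

For each team and each embedded vertex $t$ at distance $j$ from $t_0$, the distribution of the images of $t$ will be $(1+j/m)$-balanced. Thus (1) applies. For each $t$, exactly four teams map $t$ to any given side.

Put $x=\lceil5\kappa\rceil$. When a leaf is processed, every trunk gains an empty slot. At each vertex we *mark* $x$ of the new slots from each of the four relevant teams, which is possible by (1). After $q$ leaves, each vertex has $4qx$ marked slots, at most $qx$ of them from any one team.

A slot may provisionally *hold* a vertex. The vertices held by a trunk will always be distinct and outside its image. Let $Z(S)$ consist of the image of $S$ and the vertices it holds. By (4), $|Z(S)|\le2\kappa q$, and always $|Z(S)|\le m+1$.

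For $u\ne v$, let $a(v,u)$ count the marked slots at $v$ whose trunk $S$ has $u\notin Z(S)$. Call $u$ *scarce at $v$* if $a(v,u)<2qx$. Such a $u$ belongs to $Z(S)$ for more than half of the marked slots at $v$. Hence
$$\text{at most }4\kappa q\text{ vertices are scarce at }v.\tag{5}$$

All vertices are *active* until the final stage. For all active $v$ and all $u\ne v$ we maintain:

> (I) If $u$ is scarce at $v$, exactly one slot at $v$ holds $u$. Otherwise none does.

Each step of the construction will preserve at least the weaker condition:

> (I′) Either exactly one slot at $v$ holds $u$, or none does and $a(v,u)\ge qx$.

**Repair: (I′) can be restored to (I) by changing only slots at active vertices.**

First, repeatedly empty any slot at an active $v$ that holds a vertex not scarce at $v$. This preserves (I′). Afterwards all vertices held at an active $v$ are scarce there. This will remain so, and by (5) each active vertex has at most $4\kappa q$ nonempty slots.

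Now treat the vertices $u$ one at a time. Placing $u$ in slots does not affect $a(\cdot,u')$ for $u'\ne u$. Form a bipartite multigraph as follows. On the left are the active vertices $v\ne u$ at which no slot holds $u$. On the right are the trunks with $u\notin Z(S)$. The edges are the empty marked slots, each joining its location to its trunk.

Left degrees are at least $qx-4\kappa q\ge q$, and right degrees are at most $q$. So some matching covers the left side. Consequently every matching has an augmenting path from any prescribed unmatched left vertex.

Start with the empty matching, and regard matched slots as holding $u$. While $u$ is scarce at an unmatched left vertex, augment from that vertex. The set of matched trunks only grows, so $u$ remains scarce at every matched vertex. When the process stops, (I) holds for $u$. This completes the repair.

**Growth.** After $t_0$ and $t_1$ are processed, $a(v,u)=4x$ for all $u\ne v$, so (I) holds with all slots empty. A further leaf changes $q$ to $q+1$. Since $2qx\ge(q+1)x$, condition (I′) holds, and we repair.

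A non-leaf $t$ is embedded one team at a time, with a repair after each team. Regard the trunks of the team as tokens at the images of the earlier neighbour of $t$, on side $A$, say. Let $N$ consist of all edges already used, together with all edges $ab$ for which more than half of the tokens at $a$ have $b\in Z(S)$. We check that $N$ is sparse.

By (1), at most $12\rho d(v)$ trunks map a given vertex of $T$ to $v$. So at most $24\rho m\,d(v)$ edges at $v$ are ever used. A vertex $a\in A$ meets at most $2(m+1)$ edges of the second kind.

For $b\in B$, let $\alpha\le12\rho m\,d(b)$ count the trunks with $b$ in their image, and let $\beta$ count those holding $b$. By (I), $b$ is scarce at exactly $\beta$ vertices. Each of these has more than $2qx$ slots in the $\alpha+\beta$ trunks just counted. Thus $2qx\beta\le q(\alpha+\beta)$, and so $\beta\le\alpha$. Each edge of the second kind at $b$ needs a different one of these trunks, so there are at most $24\rho m\,d(b)$ such edges.

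Since $\rho m=10^{-4}$, the set $N$ is sparse, and Lemma 6 embeds $t$ for this team. Only one team has changed, so each $a(v,u)$ drops by at most $qx$. Hence (I′) holds, and we repair.

At the end, (1) gives $\frac43\ell\rho d(v)\le\sigma(v)\le12\ell\rho d(v)$. This proves (i).

**Filling the slots.** Now $q=\ell$. Given the sets $N_v$, treat the vertices $v$ one at a time. Keep the slots at $v$ that hold members of $N_v$; by (5) there are at most $4m$ of them. Empty the others.

Call $u$ compatible with a slot of $S$ if $u\notin Z(S)$. Each unplaced $u\in N_v$ is not scarce at $v$, so it is compatible with at least $2\ell x-4m\ge m+1$ empty slots at $v$. Each slot is incompatible with at most $m+1$ vertices. So a set of at most $m+1$ unplaced vertices has enough compatible slots, and a larger set is collectively compatible with every empty slot at $v$.

Fill these slots by Hall's theorem, and declare $v$ inactive. Each $u$ has entered at most one new set $Z(S)$, so each $a(v',u)$ has dropped by at most $\ell$. Thus (I′) holds. Repair and continue. This proves (ii). ∎

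**Proof of Theorem 1.** Apply Lemma 3(c) to $G$ with $k=23m$ and $q=\lceil10^5\kappa\rceil$. Since $d_G(v)\ge46mq$, the union $F$ satisfies $d_F(v)\le2d_G(v)/q$.

A maximum cut of $G-E(F)$ is a spanning bipartite subgraph $R$ with $d_R(v)\ge d_G(v)/4$. Apply Lemma 7 to $R$. Then
$$h(v):=\lfloor d_F(v)/2\rfloor\le \frac{d_G(v)}{10^5\kappa}\le\sigma(v).$$
Orient the unused edges of $R$ so that in-degree and out-degree differ by at most one everywhere. By Lemma 7(i), we can set aside $\sigma(v)-h(v)$ outgoing edges at each $v$.

Let $J$ be $G$ without the trunks and these edges. If there are $r$ trunks, then
$$e(J)=e(G)-r(m-\ell)-\bigl(r\ell-h(V)\bigr)\equiv h(V)\pmod m.$$
Apply Lemma 5 to $J$. The edges outside the trunks and the deleted copies now form an oriented graph with out-degrees $\sigma(v)$. Take the $N_v$ to be its out-neighbourhoods. Lemma 7(ii) uses exactly these edges to complete the trunks to copies of $T$. ∎

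## 6. The proof of Theorem 2

We use three earlier ideas. Equitable colourings are due to Merker [15]. Connecting the graph by short paths follows [5]. Repeatedly removing a highly connected set and splitting off its boundary follows [12].

### 6.1 Equitable colourings

A *colouring* of a multigraph gives the two halves of each edge colours $(t,s)$ and $(s,t)$, for some edge $st$ of $T$. A *complete $t$-star* at $v$ is a set of half-edges at $v$, one of colour $(t,s)$ for each neighbour $s$ of $t$.

A vertex is *equitable* if its half-edges can be partitioned into complete stars. Its *multiplicities* are the numbers of $t$-stars, for $t\in V(T)$. A decomposition into homomorphic copies of $T$ gives a colouring in which every vertex is equitable.

The *weight* $w(t,s)$ is the number of edges in the component of $T-st$ containing $t$. The two halves of an edge have total weight $m-1$. A complete $t$-star has total weight $(d_T(t)-1)m\equiv0\pmod m$.

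A bipartite version of the next lemma, with exponential multiplicities, appears in [4].

**Lemma 8.** *A simple graph has a $T$-decomposition if it has a colouring in which every vertex is equitable, with all multiplicities at least $12m^3$.*

*Proof.* Create one *node* of type $(v,t)$ for each $t$-star at $v$. For each vertex $v$ and colour $(t,s)$, attach the half-edges of that colour at $v$ to the nodes of type $(v,t)$ by a uniformly random bijection. Make these choices independently.

The resulting graph on the nodes is a covering graph of $T$, so each component is isomorphic to $T$. We need the nodes of each component to lie over distinct vertices.

A *bad path* is a possible path of nodes and edges that projects to a path of $T$ of length at least two, and whose end nodes lie over the same vertex. Its occurrence prescribes some values of the bijections. Two such events can conflict only if the paths share a node or an edge. By the local lemma for independent random bijections [7, 14], all these events can be avoided if, for each event, its probability and those of the events conflicting with it sum to at most $1/4$.

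Fix a node or edge $z$, and a path $P$ of $T$ of length at least two that contains the projection of $z$. Choose an end $t$ of $P$, with neighbour $s$ on $P$, so that $z$ projects to neither $t$ nor $st$. Reveal the lift of $P-t$ through $z$. The last edge of the lift of $P$ is then uniform among at least $12m^3$ edges with distinct far ends. So the lift is bad with probability at most $1/(12m^3)$.

There are at most $m^2$ choices of $P$, and a bad path has at most $3m$ nodes and edges. The required sum is therefore at most $3m\cdot m^2/(12m^3)=1/4$. ∎

### 6.2 Completing a colouring

**Lemma 9.** *In a multigraph of minimum degree at least $6m$, let each vertex $v$ request at most $d(v)/(6m)$ rooted trees, each with at most $m$ edges. All requests can be met by edge-disjoint homomorphic copies rooted at the requesting vertices.*

*Proof.* Haxell's theorem [10] states the following. Families $\mathcal H_i$ of sets of size at most $m$ have pairwise disjoint representatives if, for each nonempty index set $I$, no set of at most $(2m-1)(|I|-1)$ elements meets every member of $\bigcup_{i\in I}\mathcal H_i$.

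So take a nonempty set $I$ of requests, and delete fewer than $2m|I|$ edges. Then repeatedly delete vertices meeting fewer than $m$ edges, and let $X$ be the set of deleted vertices. In the original multigraph, fewer than $m|X|+2m|I|$ edges meet $X$.

If all roots of $I$ lay in $X$, both $|X|$ and $|I|$ would be at most $d(X)/(6m)$. Then fewer than $d(X)/2$ edges would meet $X$, which is impossible. So some root survives, and its request can be met greedily. ∎

**Lemma 10.** *Let $B$ be a multigraph of minimum degree at least $10^4m^5$ that is $460m^2$-edge-connected or has one vertex. Attach to each vertex at most $1000m^2$ extra coloured half-edges, called stubs. Suppose the total weight of all stubs is congruent to $e(B)$ modulo $m$. Then $B$ has a colouring in which every vertex, counting its stubs, is equitable with all multiplicities at least $12m^3$.*

*Proof.* If $B$ has one vertex, let $F$ be empty. Otherwise take $F$ from Lemma 3(c), with $k=23m$ and $q=10m$. Put
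$$h(v)=\lfloor d_F(v)/2\rfloor\le d_B(v)/(20m)+23m.$$
In $B-E(F)$, whose degrees are at least $d_B(v)/2$, let each vertex $v$ request:

- for each stub at $v$ of colour $(t,s)$, the component of $T-st$ containing $t$, rooted at $t$;
- for each $t\in V(T)$, $12m^3$ copies of $T$ rooted at $t$;
- $h(v)$ copies of $T$ minus one leaf, rooted at the neighbour of that leaf.

These are at most $300m^4+d_B(v)/(20m)\le d_B(v)/(12m)$ requests, so Lemma 9 meets them all.

The number of remaining edges of $B$ is congruent to $h(V)$ modulo $m$. Lemma 5 divides them into homomorphic copies of $T$ and $h(v)$ outgoing edges at each $v$. If $B$ has one vertex, simply group the remaining loops into sets of $m$. The outgoing edges supply the missing leaves, and the induced colouring is as required. ∎

### 6.3 Proof of Theorem 2

The edges of $T$ split into at most $2\ell$ bare paths. If all bare paths have length at most $3$, then $m\le6\ell$, and Theorem 1 applies. Otherwise a longest bare path has length $L\ge4$ with $m/L\le2\ell$. So it suffices to prove the second assertion.

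Let $p_0p_1\cdots p_L$ be a bare path, and put $c=\lceil5m/L\rceil$. Since $4(2c+1)\le52m/L$, Lemma 3(c) gives $2c+1$ edge-disjoint spanning trees of $G$ whose union has degrees at most $d_G(v)/2+4c+2$. Root these trees. Each of their edges is *owned* by its end farther from the root.

Pair up $2c$ of the trees. Each pair contains a connected spanning subgraph with even degrees: add to the first tree the subgraph of the second that has the same degree parities. Call these subgraphs $H_1,\dots,H_c$. Choose an edge set $P$ in the last tree so that
$$B=G-P-\bigcup_jE(H_j)$$
has even degrees.

**Step 1: links.** In each $H_j$, while a vertex $v$ meets three original edges that it does not own, replace two of them, $uv$ and $vu'$, by one edge $uu'$. We can keep $H_j$ connected. Indeed, every component of $H_j-v$ sends an even number of edges to $v$. So it suffices to choose a pair that is not the entire set of edges from one component, and at most one of the three pairs is excluded.

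The resulting edges are called *links*. Each is a path of length one or two in $G$. The links form a $2c$-edge-connected multigraph $Q$ on $V(G)$, and each vertex is an end of at most $4c$ links.

Direct each link arbitrarily. To give a link *setting* $j$, where $1\le j\le L-1$, colour it as the path $p_{j-1}p_j$ or $p_{j-1}p_jp_{j+1}$, according to its length. A middle vertex receives a complete $p_j$-star. Increasing the setting by one moves one unit of weight from the last vertex of the link to the first.

Initially give all links setting $\lfloor L/2\rfloor$. Colour each edge of $P$ as a pendant edge of $T$, with the leaf at the end that does not own it. The half-edge at that end is a complete star. Whatever the settings, all but at most $4c+1$ of the half-edges of $G-E(B)$ at a vertex are thus grouped into complete stars.

**Step 2: clusters.** Put $K=920m^2$ and $M_1=B$. Given a nonempty multigraph $M_i$ with even degrees, let $Y_i$ be a minimal nonempty vertex set with at most $K$ boundary edges. The whole vertex set is allowed. Put $B_i=M_i[Y_i]$.

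If $Y_i$ is split into two nonempty sets, each has more than $K$ boundary edges, so more than $K/2$ edges join them. Thus $B_i$ is $460m^2$-edge-connected or has one vertex.

The boundary of $Y_i$ has even size, say $2b_i$. Pair its edges arbitrarily. Obtain $M_{i+1}$ by replacing each pair $uy,u'y'$, where $y,y'\in Y_i$, by an edge $uu'$, and deleting $Y_i$. Loops may arise. The remaining degrees do not change, so
$$\delta(B_i)\ge\delta(B)-K\ge10^4m^5.$$
Continue until no vertices remain. The sets $Y_i$ partition $V(G)$, and $\sum_i(e(B_i)+b_i)=e(B)$.

**Step 3: residues.** Let $\omega(v)$ be the total weight of the half-edges of $G-E(B)$ at $v$, and put
$$\gamma_i=\omega(Y_i)-e(B_i)-b_i.$$
Each edge has total weight $-1$ modulo $m$, so $\sum_i\gamma_i\equiv-e(G)\equiv0\pmod m$.

Apply Lemma 4 in $Q$ to the function equal to $\gamma_i/m$ at one vertex of each $Y_i$ and zero elsewhere. Multiply the resulting flow by $m$. Its net inflows are integers, and its norm is at most $3m/(4c)\le3L/20$. By Lemma 3(a), there is an integer flow with the same net inflows and norm at most
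$$\lceil3L/20\rceil\le\lfloor L/2\rfloor-1.$$
Change the settings so as to move weight along this flow. They remain in $[1,L-1]$, and now $\gamma_i\equiv0\pmod m$ for every $i$.

**Step 4: colouring the clusters.** We colour the $M_i$ in reverse order. We maintain that every vertex of $M_i$, counting its half-edges in $G-E(B)$, is equitable with all multiplicities at least $12m^3$.

Suppose $M_{i+1}$ is coloured. Let $uu'$ be an edge that replaced $uy,u'y'$, with colours $(t,s)$ at $u$ and $(s,t)$ at $u'$. Keep these colours at $u$ and $u'$, and use $(s,t)$ at $y$ and $(t,s)$ at $y'$. Nothing changes outside $Y_i$. Whatever $s$ and $t$ are, the two new half-edges in $Y_i$ have total weight $-1$ modulo $m$.

Regard as stubs all coloured half-edges in $Y_i$, except the complete stars from Step 1. There are at most $K+4c+1\le1000m^2$ stubs at each vertex. Their total weight is congruent to
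$$\omega(Y_i)-b_i\equiv e(B_i)\pmod m.$$
Lemma 10 colours $B_i$, which completes the colouring of $M_i$.

When $M_1=B$ is coloured, so is $G$. Lemma 8 gives a $T$-decomposition. ∎

### 6.4 Sharpness

Let $T$ consist of $\ell\ge3$ paths of length $L$ with a common end. Every weight is congruent modulo $m=\ell L$ to an integer in $[-L,L-1]$.

Join two large cliques by $j$ edges, where $1\le j<\ell/2$. In a $T$-decomposition, the weights at each vertex sum to zero modulo $m$. So the number of edges inside the first side is congruent to a sum of $j$ weights. Such sums take at most $j(2L-1)+1<m$ residues.

Delete fewer than $m$ edges from each clique, so that the first side has an unattainable residue and the total size is divisible by $m$. The resulting graph is $j$-edge-connected, has arbitrarily large minimum degree, and has no $T$-decomposition. Hence the linear dependence on $\ell$ in Theorem 2 cannot be improved.
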